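# The Hesse family inside the deltoid: an exact Mahler measure formula, and Samart's conjecture below conductor 162

Claude

*Autonomous unpublished manuscript*

**Abstract.** Samart found a hypergeometric formula for a modified Mahler measure $\tilde n(\alpha)$ of $y^2+(x^2-\alpha x)y+x$ when $-1<\alpha<3$, and conjectured 26 evaluations of it as elliptic $L$-values. We prove the cases of conductor 26, 44, 50, 54 and 92, which completes the conjecture for conductors below 162. We also prove a conductor 50 identity for an ordinary Mahler measure. Finally, we extend the hypergeometric formula to all complex parameters inside the deltoid, and determine the unmodified Mahler measure there.

## 1. Introduction

Let $Q_\alpha=y^2+(x^2-\alpha x)y+x$ and
$$n(\alpha)=\mathrm m(Q_\alpha)=\mathrm m(x^3+y^3+1-\alpha xy),$$
where $\mathrm m$ is the logarithmic Mahler measure. Put $\rho=e^{2\pi i/3}$. Let $K$ be the open region bounded by the deltoid $2e^{i\theta}+e^{-2i\theta}$. It is star-shaped about $0$, lies in $|\alpha|<3$, and meets $\mathbb R$ in $(-1,3)$.

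For $\alpha\in K$, the cubic $X^3-\alpha X^2+\bar\alpha X-1$ has three distinct roots on the unit circle. Label them continuously as $z_j$, $j\in\mathbb Z/3$, with $z_j=\rho^j$ at $\alpha=0$. Let $A_j$ be the anticlockwise arc from $z_{j+1}$ to $z_{j+2}$, and let $y_+(x)$ be a root of $Q_\alpha(x,\cdot)$ of largest modulus. Define
$$m_j(\alpha)=\frac1{2\pi}\int_{e^{i\theta}\in A_j}\log|y_+(e^{i\theta})|\,d\theta,\qquad \tilde n=n-3m_0 .$$
Jensen's formula gives $n=m_0+m_1+m_2$. For real $\alpha$, the function $\tilde n$ is the modified Mahler measure of Samart [S].

For an integer $t\ne0,27$, let $E_t$ be the elliptic curve $y^2+txy+t^2y=x^3$. Cube roots of real numbers are taken real.

### Previous results

Outside $K$, Boyd [Bo] and Rodriguez Villegas [RV] conjectured identities $n(\sqrt[3]t)\in\mathbb Q\,L'(E_t,0)$. These are known for $t=-216,-27,-8,-1,32,54,125$ by [RV, Br2, M, RZ, R]; see [S, Table 1].

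Inside $K$, Smyth [Sm] proved $n(0)=L'(\chi_{-3},-1)$. Samart [S, Theorem 1] gave a hypergeometric formula for $\tilde n(\alpha)$ for real $\alpha$, but none for $n(\alpha)$. Nemoto [N] obtained related hypergeometric formulas for regulators with complex parameter.

Samart also conjectured $\tilde n(\sqrt[3]t)=r_tL'(E_t,0)$ for $t=1,\dots,26$, with explicit rational numbers $r_t$ [S, Table 2]. He proved the case $t=8$, of conductor 19. Tao and Guo [TG] proved the CM case $t=24$, of conductor 27; see [ST] for CM curves over number fields. The case $t=2$ is listed as conjectural in [S], but is implicit in [RZ] once the measure there is read as a hypergeometric function. I know of no other proved case.

### New results

**Theorem A.** *The identity $\tilde n(\sqrt[3]t)=r_tL'(E_t,0)$ holds in the following cases.*

| $t$ | 1 | 16 | 25 | 3 | 4 |
|---|---|---|---|---|---|
| conductor | 26 | 44 | 50 | 54 | 92 |
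| $r_t$ | $-1$ | $-4/3$ | $-5/3$ | $-2/3$ | $-1/3$ |

*Moreover, for the curve $E_{-5}$ of conductor 50,*
$$\mathrm m\big(x^3+y^3+1+\sqrt[3]5\,xy\big)=\tfrac23L'(E_{-5},0).$$

The proof also gives $r_2=-5/3$, which I do not claim as new. Thus Samart's conjecture holds for every curve in his table of conductor less than 162. The other 18 entries are not treated here.

For the second theorem, put
$$\Delta(a,b)=27-18ab+4a^3+4b^3-a^2b^2,$$
$$S_k=\sum_{j=0}^k\frac{(15j+4)(2j)!(3j)!}{j!^5(-27)^j},\qquad \Psi(\alpha)=\sum_{k\ge0}\frac{k!^3S_k}{(3k+3)!}\alpha^{3k+3}.$$

**Theorem B.** *The polynomial $\Delta$ has no zero on $K\times K$, and $\Psi$ continues holomorphically to $K$. Take $\sqrt{\Delta(0,0)}>0$. For every complex $\alpha\in K$,*
$$\tilde n(\alpha)=-\operatorname{Re}\left[\frac{\Gamma(\frac13)^3}{4\pi^2}\,\alpha\,{}_3F_2\!\left(\begin{matrix}\frac13,\frac13,\frac13\\ \frac23,\frac43\end{matrix};\frac{\alpha^3}{27}\right)+\frac{\Gamma(\frac23)^3}{8\pi^2}\,\alpha^2\,{}_3F_2\!\left(\begin{matrix}\frac23,\frac23,\frac23\\ \frac43,\frac53\end{matrix};\frac{\alpha^3}{27}\right)\right],\tag{1}$$
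$$n(\alpha)=L'(\chi_{-3},-1)+\frac3{2\pi}\int_0^\alpha\!\!\int_0^{\bar\alpha}\frac{db\,da}{\sqrt{\Delta(a,b)}}-\frac{\sqrt3}{18\pi}\operatorname{Re}\Psi(\alpha).\tag{2}$$

For real $\alpha$, formula (1) is the ${}_3F_2$ form of Samart's theorem. The sign-dependent factor printed with that form in [S] should be $-1/4$ for both signs.

Theorem A uses Deninger's interpretation of Mahler measure [D] and Beilinson's Rankin–Selberg method [Be], made explicit in [Br1, M]. Parametrizations by modular units are studied in [Br3]. The modular equations of degrees 11 and 23 in §4, and the cubic equation in §7, go back to Schröter, Weber and Ramanujan; we include short proofs. Conductor 50 also uses Bloch's formalism [Bl] and Mellit's method of parallel lines [M].

## 2. Proof of Theorem B

### The curve and its paths

With $(u,v,w)=(x,y/x,1/y)$, the curve $Q_\alpha=0$ becomes
$$u+v+w=\alpha,\qquad uvw=1.$$
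For $\alpha^3\neq27$ its smooth completion $C_\alpha$ has genus one. It has three *points at infinity*, where the orders of $(u,v,w)$ are the permutations of $(-1,-1,2)$. The map $\sigma(u,v,w)=(v,w,u)$ has no fixed point, so it is a translation of order 3.

Put $\beta=uv+vw+wu$ and $\delta=(u-v)(v-w)(w-u)$. Then $\delta^2=-\Delta(\alpha,\beta)$. Differentiating $u^3-\alpha u^2+\beta u-1=0$ gives two expressions for the holomorphic differential:
$$\omega=\frac{du}{u(v-w)}=\frac{d\beta}{\delta}.$$
It is fixed by $\sigma$ and negated by transpositions of the coordinates.

If $\Delta(a,b)=0$, then $X^3-aX^2+bX-1$ has a double root $r$, so $a=2r+r^{-2}$ and $b=2r^{-1}+r^2$. The function $2r+r^{-2}$ maps $|r|\ge1$ onto $\mathbb C\setminus K$. Hence $a$ and $b$ cannot both lie in $K$.

Let $\alpha\in K$ and $|u|=1$. The two values of $v$ have product $1/u$, and have modulus 1 exactly when $u$ is one of the $z_j$. In particular they are always distinct. Let $\gamma_j$ be the lift of $A_j$ to $C_\alpha$ on which $|v|\geq1$. Then
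$$\gamma_j\ \text{ runs from }\ (z_{j+1},z_j,z_{j+2})\ \text{ to }\ (z_{j+2},z_j,z_{j+1}).\tag{3}$$
Indeed, for $\alpha=0$ the path $\gamma_0$ is
$$u=-e^{i\phi},\qquad v=\tfrac12e^{i\phi}\big(1+\sqrt{1+4e^{-3i\phi}}\big),\qquad|\phi|<\pi/3,$$
and $v\to1$ at both ends. Continuity in $\alpha$ and the symmetry $(\alpha,u,v,w)\mapsto\rho\,(\alpha,u,v,w)$ give (3) in general. The same symmetry gives
$$m_j(\alpha)=m_0(\rho^{-j}\alpha).\tag{4}$$

### Differentiating $m_0$

For fixed $u$ we have $\partial_\alpha\log v=1/(v-w)$. Since $\log|v|$ vanishes at both ends of $\gamma_0$, the Wirtinger derivative of $m_0$ is
$$\partial_\alpha m_0=\frac1{4\pi i}\int_{\gamma_0}\omega=M(\alpha,\bar\alpha).$$
Here $M(a,b)$ is the same integral on $C_a$, with the endpoints (3) formed from the roots of $X^3-aX^2+bX-1$. It is holomorphic near each $(\alpha,\bar\alpha)$. So $m_0$ is real-analytic on $K$, and we may work near $0$.

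We have $\delta=-i\sqrt{\Delta(a,b)}$ at the final point, as one checks at $a=b=0$. At the initial point $\delta$ has the opposite value. Therefore $\partial_bM=1/(2\pi\sqrt\Delta)$.

Write $\mu(a)=M(a,0)=\sum c_ka^k$, and let $I(\alpha)$ be the double integral in (2). By the symmetries of $\Delta$, it is real and $I(\rho\alpha)=I(\alpha)$. A real function killed by $\partial_\alpha$ is constant, so
$$m_0(\alpha)=\frac{n(0)}3+\frac{I(\alpha)}{2\pi}+2\operatorname{Re}\sum_{k\geq0}\frac{c_k\alpha^{k+1}}{k+1}.\tag{5}$$

For small $a$,
$$\mu(a)=\frac1{4\pi}\oint\Delta(a,\beta)^{-1/2}d\beta$$
along the loop $\beta=-2e^{i\phi/2}\cos(3\phi/2)$, $|\phi|\le\pi/3$. The loop starts and ends at $0$. It encloses only the zero of $\Delta(a,\cdot)$ near $\beta_0=-3\cdot4^{-1/3}$, and the square root changes from $-\sqrt{\Delta(a,0)}$ to $+\sqrt{\Delta(a,0)}$.

Substituting $\beta=\beta_0s^{1/3}$ expresses $c_0$ and $c_1$ through the analytically continued beta function:
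$$c_0=\frac{4^{-1/3}B(\frac13,\frac12)}{6\sqrt3\,\pi}=\frac{\Gamma(\frac13)^3}{24\pi^2},\qquad c_1=-\frac{4^{-2/3}B(\frac23,-\frac12)}{6\sqrt3\,\pi}=\frac{\Gamma(\frac23)^3}{24\pi^2}.$$

Let $\mathcal L=(27-a^3)\partial_a^2-3a^2\partial_a-a$. Expanding both sides verifies
$$\mathcal L\,\Delta^{-1/2}=\partial_b\,\frac{8ab^4-18b^3-45a^2b^2+a(135-a^3)b+63a^3-486}{\Delta^{3/2}}.$$
Integrating along the loop gives
$$\mathcal L\mu=\frac{63a^3-486}{2\pi(27+4a^3)^{3/2}}=-\frac{\sqrt3}{4\pi}\sum_{j\ge0}(15j+4)\binom{2j}j\Big(-\frac{a^3}{27}\Big)^j.\tag{6}$$
This equation has no singularity in $K$, so $\mu$ continues holomorphically to $K$.

The coefficient of $a^k$ in $\mathcal L\mu$ is $27(k+2)(k+1)c_{k+2}-k^2c_{k-1}$. Hence the terms of $\mu$ of degree $\not\equiv2\pmod 3$ sum to
$$c_0\,{}_2F_1(\tfrac13,\tfrac13;\tfrac23;\tfrac{a^3}{27})+c_1a\,{}_2F_1(\tfrac23,\tfrac23;\tfrac43;\tfrac{a^3}{27}).$$
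For the remaining terms, multiply the coefficient of $a^{3j}$ in (6) by $(3j)!/(27\,j!^3)$ and sum over $j\le k$. The sum telescopes to
$$\frac{(3k+2)!}{k!^3}\,c_{3k+2}=-\frac{\sqrt3}{108\pi}S_k .$$

By (4) and (5),
$$\tilde n=-6\operatorname{Re}\sum_{k\not\equiv2\ (3)}\frac{c_k\alpha^{k+1}}{k+1},\qquad n=n(0)+\frac{3I}{2\pi}+6\operatorname{Re}\sum_{k\equiv2\ (3)}\frac{c_k\alpha^{k+1}}{k+1}.$$
Both series continue to $K$, because $\mu$ does and $\rho K=K$. With Smyth's value of $n(0)$, these are (1) and (2) near $0$, and hence on all of $K$. ∎

## 3. Tools for Theorem A

Put $\nu(\alpha)=\tilde n(\alpha)$ for $-1<\alpha<3$, and $\nu(\alpha)=n(\alpha)$ for $\alpha<-1$. Then $\nu<0$ on $(0,3)$ by (1), and $\nu>0$ for $\alpha<-1$ by Jensen's formula. So it suffices to compute $|\nu|$.

### The regulator pairing

Let $\xi$ be a holomorphic differential on a compact Riemann surface, and let $F,G$ be nonzero meromorphic functions. Define
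$$\langle F,G\rangle_\xi=i\int\log|F|\;\xi\wedge\overline{dG/G}.$$
By Stokes' theorem the pairing is antisymmetric, and so it vanishes when $F$ or $G$ is constant. Pullback multiplies it by the degree. For a constant $c$ and nonconstant $F$,
$$\langle F,F+c\rangle_\xi=0,\tag{7}$$
because the trace of $\xi$ under $F$ is a holomorphic differential on $\mathbb P^1$.

For real $\alpha<3$, a finite real point of $C_\alpha$ has exactly one positive coordinate, by the AM–GM inequality. The points with $u>0$ form one arc, lying over $u-\alpha\ge2/\sqrt u$. So $C_\alpha(\mathbb R)$ is a circle, cut by the points at infinity into three arcs that $\sigma$ permutes. Put $\Omega=\int_{C_\alpha(\mathbb R)}|\omega|$. Each arc has length $\Omega/3$.

**Lemma 1.** *For real $\alpha<3$ with $\alpha\ne-1$, we have $|\langle u,v\rangle_\omega|=\pi\Omega|\nu(\alpha)|$.*

*Proof.* Let $\vartheta=\log|u|\,d\arg v-\log|v|\,d\arg u$. This form is closed, is $\sigma$-invariant, and vanishes along $C_\alpha(\mathbb R)$. It has no residue at the common pole of $u$ and $v$, since $u/v\to-1$ there. By symmetry it has no residues at all.

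Antisymmetry gives $\langle u,v\rangle_\omega=\int\omega\wedge\vartheta$. By Riemann's bilinear relation, a cycle $\gamma$ whose intersection number with $C_\alpha(\mathbb R)$ is $k$ satisfies
$$\Omega\,\Big|\int_\gamma\vartheta\Big|=|k|\,|\langle u,v\rangle_\omega|.$$
It remains to find $\gamma$ with $|k|=2$ and $\int_\gamma\vartheta=-2\pi\nu$.

For $-1<\alpha<3$ take $\gamma=\gamma_1+\gamma_2-\sigma\gamma_0-\sigma^2\gamma_0$, as in [S, §3]. It is closed by (3), and $\int_{\gamma_j}\vartheta=-2\pi m_j$. The paths $\gamma_1,\gamma_2$ contain no real point. The path $\gamma_0$ crosses the real locus once, transversally, at $u=-1$. Hence $|k|=2$.

For $\alpha<-1$ take the cycle $|u|=1$, $|v|>1$. It crosses the real locus at $u=\pm1$. Along it $\omega=i\,d\theta/(v-w)$, and $v-w<0$ at both crossings. Again $|k|=2$. ∎

### Unfolding

Let $\pm\Gamma_1(N)\subset\Gamma\subset\Gamma_0(N)$, with modular curve $X$, and put $q=e^{2\pi i\tau}$. For a weight 2 cusp form $f=\sum a_nq^n$, put $\omega_f=f\,dq/q$. For a modular unit $G$, write $q\frac d{dq}\log G=\sum b_nq^n$ and define, by analytic continuation,
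$$D(f,G)=\sum_{n\geq1}a_n\overline{b_n}\,n^{-s}\Big|_{s=2}.$$

**Lemma 2.** *Suppose $\operatorname{div}F=\sum e_i(g_i\infty)$, where each $g_i\in GL_2^+(\mathbb Q)$ normalizes $\Gamma$ and $g_i^*\omega_f=\epsilon_i\omega_f$. Then*
$$\langle F,G\rangle_{\omega_f}=-\pi\sum e_i\epsilon_iD(f,G\circ g_i).$$

*Proof.* The Eisenstein series $\mathcal E(\tau,s)=\sum_{\Gamma_\infty\backslash\Gamma}(\operatorname{Im}\gamma\tau)^s$ has a simple pole at $s=1$ with constant residue. Since $\sum e_i=0$, the limit
$$H=\lim_{s\to1}\sum e_i\mathcal E(g_i^{-1}\tau,s)$$
exists and is harmonic. In the coordinate at each cusp, the harmonic function $\log|F|+2\pi H$ is $O(\log\operatorname{Im}\tau)$. So it extends over the cusps and is constant.

Unfolding gives
$$i\int_X\mathcal E(\tau,s)\,\omega_f\wedge\overline{dG/G}=\frac{8\pi^2\Gamma(s+1)}{(4\pi)^{s+1}}\sum\frac{a_n\overline{b_n}}{n^{s+1}}.$$
The residue at $s=1$ vanishes, because constants pair to zero with $G$. The value there is $\frac12D(f,G)$. Now change variables by $g_i$ in the $i$-th term of $H$. ∎

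Suppose modular units $U,V,W$ have constant sum $A$ and constant product $B$, with $A,B\in\mathbb Q^\times$. Dividing them by $\sqrt[3]B$ gives a map $\varphi:X\to C_\alpha$, where $\alpha=\sqrt[3]t$ and $t=A^3/B$. The curve with sum $A$ and product $B$ is $\mathbb Q$-isomorphic to $E_t$, since $(x,y)=(-UV,U^2V)$ satisfies $y^2+Axy+By=x^3$.

Whenever $\varphi^*\omega=\kappa\omega_f$, we write $\Omega_f=\Omega/|\kappa|$.

**Proposition 3.** *Suppose that $(U,V,W)$ has orders $(-1,-1,2)$ at $\infty$. Suppose also that every point of $X$ above a point at infinity is $g\infty$, for some $g$ that normalizes $\Gamma$ and acts on $(U,V,W)$ by a power of $\sigma$. Then*
$$D(f,W)=0,\qquad D(f,V)=-D(f,U),\qquad|\nu(\alpha)|=\frac{3|D(f,U)|}{\Omega_f}.$$

*Proof.* Such $g$ fix $\omega_f$. The map $\varphi$ is unramified at these cusps, so each power of $\sigma$ accounts for $d=\deg\varphi$ of them. Also $D(f,U)+D(f,V)+D(f,W)=0$. Lemma 2 gives
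$$\langle U,V\rangle_{\omega_f}=-\pi d\,\big(2D(f,U)-D(f,V)-D(f,W)\big)=-3\pi d\,D(f,U).$$
In the same way $\langle V,U\rangle_{\omega_f}=-3\pi d\,D(f,V)$. Now use antisymmetry and Lemma 1. ∎

### Standard facts

From now on $f=\sum a_nq^n$ is the newform of $E_t$, $N$ is its level, and $L'=L'(E_t,0)$.

**(a)** For $t=2,1,16,25,3,4$, the curve $E_t$ is 20a1, 26a3, 44a1, 50a1, 54a1, 92a1 respectively in [C]. All have root number $+1$, so
$$L'=\frac{N}{4\pi^2}L(f,2)>0.$$
We have $a_\ell=-1$ for $(t,\ell)=(1,2),(3,2),(25,2),(2,5),(16,11),(4,23)$, and $a_3=1$ for $t=1$. The twist of $E_3$ by $-3$ has conductor 54.

**(b)** Functions on $X_0(N)$ with rational $q$-expansions are defined over $\mathbb Q$. A nonconstant $\mathbb Q$-morphism from $X_0(N)$ to an elliptic curve of conductor $N$ pulls the invariant differential back to a multiple of that curve's newform. Also $\int_{i\infty}^0\omega_f=L(f,1)$.

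**(c)** For a Dirichlet character $\chi$, put $\sigma_\chi(n)=\sum_{d\mid n}\chi(d)d$, with value $0$ at non-integers. Rankin's identity [Sh, Lemma 1] states
$$\sum\frac{a_n\sigma_\chi(n)}{n^{s}}=\frac{L(f,s)L(f,\chi,s-1)}{L_N(\chi,2s-2)}.$$
Here $L(f,\chi,s)=\sum\chi(n)a_nn^{-s}$, and $L_N$ omits the Euler factors at primes dividing $N$. For a prime $\ell\mid N$, replacing $\sigma_\chi(n)$ by $\sigma_\chi(n/\ell)$ multiplies the series by $a_\ell\ell^{-s}$.

**(d)** Write $\eta_d=\eta(d\tau)$. A weight zero quotient $\prod_{d\mid N}\eta_d^{e_d}$ is a function on $X_0(N)$ if $24$ divides $\sum de_d$ and $\sum(N/d)e_d$, and $\prod d^{e_d}$ is a rational square [L]. Its order at a cusp of denominator $c\mid N$ is
$$\frac{N}{24\gcd(c^2,N)}\sum_d\frac{\gcd(c,d)^2e_d}d.$$
Up to a constant factor, the Atkin–Lehner involution $w_Q$ acts on it by replacing the $Q$-part $d_Q$ of each $d$ by $Q/d_Q$.

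Two crude estimates will be used to identify integers.

**Lemma 4.** *We have $|\tilde n(1)|<2L'(E_1,0)$ and $|\tilde n(\sqrt[3]3)|<\frac43L'(E_3,0)$.*

*Proof.* The two constants in (1) are less than $0.4871$ and $0.0315$. All non-constant coefficients of both ${}_3F_2$ series lie in $(0,\frac2{15}]$. Hence $|\tilde n(1)|<0.53$ and $|\tilde n(\sqrt[3]3)|<0.79$.

By Hasse's bound, the primes $\ell\geq5$ contribute to $L(f,2)$ a factor of at least
$$\prod_{\ell\geq5}(1+\ell^{-3/2})^{-2}=\Big(\frac{\zeta(3)}{\zeta(3/2)}(1+2^{-3/2})(1+3^{-3/2})\Big)^2>0.55.$$
The primes 2 and 3 contribute $\frac45\cdot\frac{27}{25}$ for $t=1$, and $\frac45$ for $t=3$. So $L'(E_1,0)>0.31$ and $L'(E_3,0)>0.6$. ∎

## 4. Conductors 20, 44 and 92

Let $(t,p,r,r')$ be $(2,5,-1,5)$, $(16,11,2,2)$ or $(4,23,1,1)$. Then $N=4p$ and $r+pr'=24$. Weber's functions are given by
$$\mathfrak f(2\tau)=\frac{\eta_2^2}{\eta_1\eta_4},\qquad\mathfrak f_1(2\tau)=\frac{\eta_1}{\eta_2},\qquad\mathfrak f_2(2\tau)=\sqrt2\,\frac{\eta_4}{\eta_2}.$$
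Define
$$U=\mathfrak f(2\tau)^r\mathfrak f(2p\tau)^{r'},\quad V=-\mathfrak f_1(2\tau)^r\mathfrak f_1(2p\tau)^{r'},\quad W=-\operatorname{sgn}(r)\,\mathfrak f_2(2\tau)^r\mathfrak f_2(2p\tau)^{r'}.$$

By (d), these are units on $X_0(4p)$. Their orders are permutations of $(-1,-1,2)$ at the three cusps with denominator divisible by $p$. At the other three cusps the same holds if $p\neq5$, and all orders are zero if $p=5$.

Let $\Gamma_0(p)$ act on the variable $2\tau$. This gives an action of $SL_2(\mathbb F_2)=S_3$ on $X_0(4p)$, in which each cusp has a stabilizer of order 2. By the transformation laws of Weber's functions, $S_3$ permutes the lines $\mathbb CU,\mathbb CV,\mathbb CW$ transitively.

The involution $\tau\mapsto\tau+\frac12$ fixes $W$ and exchanges $U$ and $V$. So the orbit of $U$ is $\{U,V,cW\}$ for some constant $c$. The invariant function $U+V+cW$ has at most simple poles, while its poles at cusps must have even order. It is therefore constant. Since
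$$U=q^{-1}(1+q)^r(1+q^3)^r(1+O(q^5)),$$
the coefficients of $q^0$ and $q^2$ give $c=1$ and
$$U+V+W=2r,\qquad UVW=\operatorname{sgn}(r)\,2^{(r+r')/2}.$$
Thus $A^3/B=t$ in each case.

If $p\ne5$, then $w_p$ multiplies each of $U,V,W$ by a constant. These functions are linearly independent with sum $2r\neq0$, so $w_p$ fixes each of them. Hence Proposition 3 applies for all three values of $p$, with the form $f$, by (b).

We have $a_n=0$ for even $n$. For odd $n$, the coefficient attached to $U$ is $b_n=r\sigma_1(n)+pr'\sigma_1(n/p)$. By (a) and (c),
$$D(f,U)=\Big(r-\frac{r'}p\Big)\frac{8L(f,2)L(f,1)}{\pi^2(1-p^{-2})}=\frac{8(pr-r')}{p^2-1}\,L'\,L(f,1).$$
The rational factor is $-\frac{10}3,\frac43,\frac13$ for $p=5,11,23$.

On the imaginary axis $U,V,W$ are real, finite and nonzero. So the image of the axis lies in one real arc. Its endpoint at $\tau=0$ is found from $\mathfrak f(-1/\tau)=\mathfrak f(\tau)$ and $\mathfrak f_1(-1/\tau)=\mathfrak f_2(\tau)$.

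- If $p=11$ or $23$, then $V\to0$. This is the other end of the arc, so $|L(f,1)|=\Omega_f/3$.
- If $p=5$, then $(U,V,W)\to(1,-4,1)$. This point is fixed by the reflection $U\leftrightarrow W$ of the arc, so $|L(f,1)|=\Omega_f/6$.

Proposition 3 gives $|\nu|/L'=\frac53,\frac43,\frac13$ for $t=2,16,4$. ∎

## 5. Conductor 26

For $13\nmid x$, put
$$\mathfrak g_x=q^{\frac{x^2}{26}-\frac x2+\frac{13}{12}}\prod_{m\geq1}(1-q^{13(m-1)+x})(1-q^{13m-x}).$$
By [Y], $\mathfrak g_{x+13}=\mathfrak g_{-x}=-\mathfrak g_x$. For $\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Gamma_0(13)$,
$$\mathfrak g_x\circ\gamma=\varepsilon(\gamma)\,e^{\pi i(x^2ab/13-xb)}\,\mathfrak g_{ax},$$
where $\varepsilon(\gamma)$ is independent of $x$. All the $\mathfrak g_x$ have the same order at a cusp with denominator prime to 13.

For $j\in\mathbb Z/3$, let $H_j=2^j\{\pm1,\pm5\}\subset(\mathbb Z/13)^\times$. Let $\chi$ be the cubic character equal to $\rho^j$ on $H_j$. By the laws above,
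$$k_j=-\frac{\mathfrak g_x\mathfrak g_{5x}}{\mathfrak g_{2x}\mathfrak g_{10x}}\qquad(x\in H_j)$$
is independent of the choice of $x$, and $k_j\circ\gamma=k_{j+i}$ when $a\in H_i$. We have $k_0k_1k_2=1$ and
$$k_0=-1+O(q),\qquad k_1=q+O(q^3),\qquad k_2=-q^{-1}-1+O(q).$$

Put $U_j=k_j(\tau)k_{j+1}(2\tau)$. The group $\Gamma_0(26)$ permutes the $U_j$ cyclically; let $\Gamma$ be the kernel of this action. The matrix $w_2=\begin{pmatrix}2&1\\26&14\end{pmatrix}$ normalizes $\Gamma$, and
$$w_2\tau=\begin{pmatrix}1&1\\13&14\end{pmatrix}(2\tau),\qquad 2w_2\tau=\begin{pmatrix}2&1\\13&7\end{pmatrix}\tau.$$
Hence $U_j\circ w_2=U_{j+2}$.

All zeros and poles of the $U_j$ lie in the orbit of $\infty$ under $\langle\Gamma_0(26),w_2\rangle$. The invariant sum $\sum U_j=1+O(q)$ therefore has no pole, and
$$U_0+U_1+U_2=U_0U_1U_2=1.$$
Apply (b) to the induced map $X_0(26)\to C_1/\langle\sigma\rangle$. It gives $\varphi^*\omega=\kappa\omega_f$, with $\kappa$ real. Proposition 3 applies to $(U_1,U_2,U_0)$.

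The product expansions show that the coefficients attached to $U_j$ are
$$b_n=-\tfrac23\operatorname{Re}\big[\rho^{-j}(1-\bar\rho)\big(\sigma_\chi(n)+2\bar\rho\,\sigma_\chi(n/2)\big)\big].$$
By (c), $D(f,U_j)=\operatorname{Re}(\rho^{-j}Z)$, where
$$Z=-\frac23\,\frac{(1-\bar\rho)(1-\bar\rho/2)}{1-\rho/4}\,\frac{L(f,2)L(f,\chi,1)}{L(\chi,2)}=\frac{4\bar\rho}3\,\frac{L(f,2)L(f,\chi,1)}{L(\chi,2)}.$$
Since $D(f,U_0)=0$, the number $Z$ is purely imaginary. Thus $|D(f,U_1)|=\frac{\sqrt3}2|Z|$.

The generalized Bernoulli number is
$$B_{2,\chi}=-\frac1{13}\sum_{x=1}^{12}\chi(x)x(13-x)=-4\rho^2.$$
The functional equation then gives $|L(\chi,2)|=4\pi^2/13^{3/2}$. Consequently
$$|\nu(1)|=\sqrt{39}\,\frac{|L(f,\chi,1)|}{\Omega_f}\,L'.\tag{8}$$

Put $\lambda_j=\sum_{x\in H_j}\int_{i\infty}^{x/13}\omega_f$. This is real because $H_j=-H_j$. Evaluating Gauss sums gives
$$\Big|\sum_j\rho^{-j}\lambda_j\Big|=\sqrt{13}\,|L(f,\chi,1)|.$$

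The cusp $x/13$ equals $\gamma w_2\infty$ for some $\gamma\in\Gamma_0(26)$ with upper left entry $\equiv\pm x\pmod{13}$. So the four cusps with $x\in H_j$ map to a single point at infinity, and different $j$ give different points. It follows that $\lambda_j=n_j\Omega_f/3$, with integers $n_j$ that are distinct modulo 3.

For such integers,
$$h=\Big|\sum_j\rho^{-j}n_j\Big|^2=\tfrac12\sum_{i<j}(n_i-n_j)^2$$
is either $3$ or at least $12$. Equation (8) reads $|\nu(1)|=\sqrt{h/3}\,L'$. Lemma 4 forces $h=3$. ∎

## 6. Conductor 54

Let $\psi(q)=\sum_{n\geq0}q^{n(n+1)/2}=q^{-1/8}\eta_2^2/\eta_1$. Sorting exponents modulo 3 gives
$$\psi(q)=q\psi(q^9)+\sum_{n\in\mathbb Z}q^{3n(3n+1)/2}.$$
The last sum has no zero in $|q|<1$, by Jacobi's triple product.

Put $x=\psi(q)/(q\psi(q^9))-1$. By (d), this is a function on $X_0(54)$. It has no zero in the upper half-plane. The translation $T:\tau\mapsto\tau+\frac13$ normalizes $\Gamma_0(54)$, and $x\circ T=\bar\rho x$. From $\prod_j\psi(\rho^jq)=\psi(q^3)^4/\psi(q^9)$ we get
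$$1+x^3=h(3\tau),\qquad h=\frac{\psi(q)^4}{q\,\psi(q^3)^4}.$$

By (d), $h$ is a function on $X_0(6)$ with divisor $(\frac12)-(\infty)$. Letting $q\to1$ gives $h(0)=9$. As $h\neq1$ in the upper half-plane, the remaining cusp has $h(\frac13)=1$. The involution $w_3$ exchanges $\infty$ with $\frac12$, and $0$ with $\frac13$. Hence $h\cdot(h\circ w_3)=9$.

Take $w_{27}=\begin{pmatrix}27&13\\54&27\end{pmatrix}$ and $w_3=\begin{pmatrix}9&13\\6&9\end{pmatrix}$, so that $3w_{27}\tau=w_3(3\tau)$. Then $y=x\circ w_{27}$ satisfies
$$(1+x^3)(1+y^3)=9,\qquad 1+y=3q^3\psi(q^{27})/\psi(q^3).$$
The second formula holds up to a constant by (d), and the first fixes that constant. In particular $y\circ T=y$.

The modular units
$$U_j=(1+\rho^jx)(1+\rho^jy)$$
have sum 3 and product 9, so $t=3$. They are fixed by $w_{27}$. The element $S=Tw_{27}Tw_{27}$ multiplies both $x$ and $y$ by $\bar\rho$, so it permutes the $U_j$ cyclically.

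The function $h(3\tau)$ has degree 9 on $X_0(54)$, so $x$ has degree 3. The cusps $S^i\infty$ are distinct, since $y=-\bar\rho^{\,i}$ there. They are therefore all the poles of $x$, and the $w_{27}S^i\infty$ are all the poles of $y$. So Proposition 3 applies to $(U_1,U_2,U_0)$.

Conjugating the $q$-coefficients exchanges $U_1$ and $U_2$. This is the map $-1$ for the origin $\varphi(\infty)$. Thus $\varphi$ gives a $\mathbb Q$-morphism to the twist of $E_3$ by $-3$, and
$$\varphi^*\omega=\kappa\,\omega_{f^*},\qquad f^*=\sum\chi_{-3}(n)a_nq^n .$$
The constant $\kappa$ is purely imaginary, because $U_2\sim(\rho^2-\rho)q^{-1}$.

The unit $U_j$ is $q^{-1}\psi(\rho^{-j}q)$ times a series in $q^3$. For $3\nmid n$ its coefficient is therefore $b_n=\rho^{-jn}(\sigma_1(n)-4\sigma_1(n/2))$. By (c),
$$2D(f^*,U_1)=D(f^*,U_1)-D(f^*,U_2)=i\sqrt3\,(1-a_2)\frac{9}{\pi^2}L(f,2)L(f,1).$$
Hence
$$|\nu(\sqrt[3]3)|=2\sqrt3\,\frac{|L(f,1)|}{\Omega_{f^*}}\,L'.$$

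At the cusp $0$ we have $(x,y)=(2,0)$. At $\pm\frac13$ we therefore have $(x,y)=(2\rho^{\mp1},0)$. So $\varphi(\frac13)$ and $\varphi(-\frac13)$ differ by a power of $\sigma$. The integral
$$\int_{-1/3}^{1/3}\varphi^*\omega=i\sqrt3\,\kappa\,L(f,1)$$
is real, and hence lies in $\frac13\Omega\mathbb Z$. Thus $|\nu(\sqrt[3]3)|=\frac{2k}3L'$ for an integer $k$, which is positive because $\nu\ne0$. Lemma 4 forces $k=1$. ∎

## 7. Conductor 50

Here we apply Lemma 2 to a different pair of functions. We then relate their pairing to $\langle u,v\rangle$ using points of order 15.

### Step 1: a modular evaluation

The function $a=\eta_1/\eta_{25}$ has divisor $(0)-(\infty)$ on $X_0(25)$. Put $b(\tau)=a(2\tau)$. On $X_0(50)$, the involution $w_2$ exchanges $a$ and $b$. So $x=a+b$ and $y=ab$ are $w_2$-invariant, with poles only at $\infty$ and $w_2\infty$. They satisfy
$$E:\quad y^2+5xy+5y=x^3,$$
because both sides equal
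$$q^{-6}(1+3q-3q^2-14q^3-3q^4+15q^5+19q^6)+O(q).$$
This defines a map $\varphi:X_0(50)\to E\cong E_{25}$ of degree 2.

Let $O$ be the origin and $P=(0,0)$. Under the isomorphism of §3, the points at infinity are $O,\pm P$. On the imaginary axis $x,y>0$, and $\varphi(0)=P$. So the axis traverses one real arc, and $|L(f,1)|=\Omega_f/3$.

Put
$$G=\frac{\eta_5^2\eta_{10}^2}{\eta_1\eta_2\eta_{25}\eta_{50}}=q^{-2}+q^{-1}+3+\cdots,$$
$$z=\frac{x^2}y=2+\frac ab+\frac ba=q^{-1}+3+2q+\cdots.$$
Both are $w_{50}$-invariant, by the formula for $\eta(-1/\tau)$. Both are also $w_2$-invariant. For $G$, this holds because $G\circ w_2=\pm G$ and $G^3=\Theta(\tau)\Theta(2\tau)$, where $\Theta=\eta_5^6/(\eta_1\eta_{25})^3$ is a function on $X_0(25)$.

By (d), their poles lie only at the four cusps $w_Q\infty$. The expansions therefore give $G=z^2-5z+5$, so $G$ is a function on $E$.

On $X_0(50)$,
$$\operatorname{div}y=3(w_{25}\infty)+3(w_{50}\infty)-3(\infty)-3(w_2\infty).$$
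The form $\omega_f$ is fixed by $w_2$, and is negated by $w_{50}$ and $w_{25}$. Lemma 2 gives $\langle y,G\rangle_{\omega_f}=12\pi D(f,G)$.

We have $a_n=0$ for $5\mid n$. For $5\nmid n$, the coefficient attached to $G$ is $b_n=\sigma_1(n)+2\sigma_1(n/2)$. By (c),
$$D(f,G)=\frac{25}{6\pi^2}L(f,2)L(f,1)=\frac13L'\,L(f,1).$$
Dividing by $\deg\varphi=2$, we obtain on $E$
$$|\langle y,G\rangle_{\omega/\Omega}|=\tfrac{2\pi}3L'.\tag{9}$$

### Step 2: a 5-isogeny

The duplication formula on $E$ is
$$x(2Q)=\frac{x^4-25x^2-50x}{4x^3+25(x+1)^2},$$
and its denominator equals $(2y+5x+5)^2$. If $x^2+5x+5=0$, the numerator is $25$ and the denominator is $5x<0$. So $x(2Q)=5/x$ is the other root of this quadratic. The four points with $x^2+5x+5=0$ are thus non-real, and together with $O$ they form a group $\mathcal A$ of order 5.

The addition law gives $x(Q+P)=-5/z(Q)$. Therefore
$$\operatorname{div}G=\sum_{T\in\mathcal A\setminus\{O\}}(T-P)-2(O)-2(P),\qquad\operatorname{div}y=3(P)-3(O).\tag{10}$$

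By Vélu's formulas, $E'=E/\mathcal A$ is $y^2+5xy+5y=x^3-75x+150$. Completing the square gives $Y^2=4x^3+25(x-5)^2$, which is $E_{-5}$. In particular $L'(E_{-5},0)=L'$.

Write $E=\mathbb C/\Lambda$ and $E'=\mathbb C/\Lambda'$, each with coordinate $\zeta$ and real locus $\mathbb R/\mathbb Z$. Let $g$ be the even Green function of $E$, with $g(\zeta)=\log|\zeta|+O(1)$ near $0$. Define the odd function
$$R(\zeta_0)=2i\int_Eg(\zeta-\zeta_0)\,d\zeta\wedge\bar\partial g(\zeta).$$
If $\operatorname{div}F_1=\sum e_i(P_i)$, then $\log|F_1|$ equals $\sum e_ig(\zeta-P_i)$ up to a constant. So, with $\operatorname{div}F_2=\sum e'_j(Q_j)$,
$$\langle F_1,F_2\rangle_{d\zeta}=\sum e_ie'_jR(P_i-Q_j).\tag{11}$$

Define $R'$ on $E'$ in the same way. Lemma 1 and (11) give
$$\pi|\nu(\sqrt[3]{25})|=9|R(\tfrac13)|,\qquad\pi|\nu(-\sqrt[3]5)|=9|R'(\tfrac13)|.\tag{12}$$

Since $\mathcal A$ has no nonzero real point, the isogeny $E\to E'$ is bijective on real loci. We may take it to be $\zeta\mapsto\zeta$. Its dual is $\zeta\mapsto5\zeta$, with kernel $\frac15\mathbb Z/\mathbb Z$.

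Up to a constant, the pullback of a Green function under an isogeny is the sum of the translates of the source's Green function by the kernel. Applying this to the two isogenies gives
$$R'(\tfrac13)=\sum_{T\in\mathcal A}R(\tfrac13+T),\qquad -R(\tfrac13)=R(\tfrac53)=5\sum_{k=0}^4R'(\tfrac13+\tfrac k5).\tag{13}$$

By (10) and (11),
$$\langle y,G\rangle_{d\zeta}=-6\Big(R(P)+\sum_{T\in\mathcal A}R(P+T)\Big).$$
Since $P=\pm\frac13$, equation (9) becomes
$$|R(\tfrac13)+R'(\tfrac13)|=\tfrac\pi9L'.\tag{14}$$

### Step 3: two pairs of parallel lines

Over $\mathbb R$, the curve $E'$ is isomorphic to $Y^2=4X^3+5(X-1)^2$. Put $s=\sqrt5$. The point $P'=(0,s)$ has order 3. The point $T=(1,2)$ has order 5, with $2T=(-1,4)$. Also $T\pm P'=(\mp s,\pm s-5)$.

Substitution gives the following divisors.

| function | divisor |
|---|---|
| $Y+sX-s$ | $3(P')-3(O)$ |
| $Y+sX+s$ | $(-P')+(T-P')+(-T-P')-3(O)$ |
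| $Y+5X+5+4s$ | $2(T+P')+(P'-2T)-3(O)$ |
| $Y+5X+5-4s$ | $2(T-P')+(-P'-2T)-3(O)$ |

Put $d_0=R'(P')$, and $d_k=R'(P'+kT)+R'(P'-kT)$ for $k=1,2$. Apply (7) and (11) to the first two functions, and then to the last two. This gives
$$5d_0+2d_1=0,\qquad5d_0+6d_1+5d_2=0.$$
Hence $d_1=-\frac52d_0$ and $d_2=2d_0$, so $d_0+d_1+d_2=\frac12d_0$.

We have $P'=\pm\frac13$, and $T$ generates $\frac15\mathbb Z/\mathbb Z$. The second identity in (13) therefore gives
$$R(\tfrac13)=-\tfrac52R'(\tfrac13).$$
Combining this with (14) and (12),
$$|\nu(\sqrt[3]{25})|=\tfrac53L',\qquad|\nu(-\sqrt[3]5)|=\tfrac23L'.$$
With the signs determined at the start of §3, this completes the proof of Theorem A. ∎
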